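\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tphi}{\tilde{\varphi}}
\newcommand{\hphi}{\hat{\varphi}}

\begin{document}

\title[A Drift Inequality for Polymer Pinning]
{A Drift Inequality and the Effect of Weak Disorder on Polymer Pinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polymer is modeled by a Markov chain which collects a random reward at each visit to a site 0, and whose excursions have length $n$ with probability $n^{-c}\varphi(n)$, where $1<c<2$ and $\varphi$ is slowly varying. Alexander proved that at high temperature the quenched free energy and contact fraction are within a factor $1\pm\epsilon$ of the annealed ones near the critical point, outside a small explicit window which is empty when $c<3/2$. We give a short elementary proof, with windows of the same size, which treats all $c$ at once. The disorder is revealed one site at a time, and the free energy lost at each step is charged to the decrease of a bounded quadratic functional. The bound on the functional comes from Parseval's identity. No coarse graining, interpolation, concentration inequality or local renewal theorem is used.
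\end{abstract}
\maketitle

\section{Introduction} \label{S:intro}
Let $\{X_n, n\geq 0\}$ be a Markov chain with law $P$, started from a distinguished state 0. We regard its trajectory as a polymer, which receives the reward $u+V_n$ if it is at 0 at time $n$. Here $u\in\RR$, and the \emph{disorder} $\{V_n\}$ consists of i.i.d. standard Gaussian variables. Let $\delta_n$ be the indicator of $\{X_n=0\}$. At inverse temperature $\beta>0$ the partition function is
\[
  Z_N=\left\langle \exp\left(\beta\sum_{n=1}^N (u+V_n)\delta_n\right)\right\rangle^P .
\]
Brackets denote averages over trajectories, and $\EE$ denotes the average over the disorder. The length $E_1$ of an excursion from 0 is assumed to satisfy
\begin{equation} \label{E:tails}
  P(E_1=n)=w(n)=n^{-c}\varphi(n), \qquad n\geq 1,
\end{equation}
with $\varphi$ positive and slowly varying. Unless we say otherwise, $1<c<2$ and the chain is recurrent.

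The quenched and annealed free energies are defined by
\[
  \beta f^q(\beta,u)=\lim_N \frac1N \EE\log Z_N, \qquad
  \beta f^a(\beta,u)=\lim_N \frac1N \log \EE Z_N .
\]
The first limit exists and is also the almost sure limit of $N^{-1}\log Z_N$; see \cite[Chapter 4]{Gi07}. Both free energies are convex and nondecreasing in $u$. From $Z_N\geq P(E_1>N)$ and Jensen's inequality, $0\leq f^q\leq f^a$. The \emph{contact fractions} $C^{q,\pm}$ and $C^a$ are the one-sided derivatives of $f^q$, and the derivative of $f^a$, with respect to $u$. The polymer is pinned when its free energy is positive (see \cite{AS06}), so the \emph{critical points} are
\[
  u_c^q(\beta)=\inf\{u: f^q(\beta,u)>0\}, \qquad u_c^a(\beta)=\inf\{u: f^a(\beta,u)>0\}.
\]
For either system the \emph{specific heat exponent} is $2-\lim_{\Delta\searrow0}\log f(\beta,u_c+\Delta)/\log\Delta$, if the limit exists.

The Harris criterion predicts that weak disorder changes the transition if $c>3/2$ and leaves it unchanged if $c<3/2$. The first prediction was confirmed by Giacomin and Toninelli \cite{GT06}. Alexander \cite{Al08} confirmed the second, and showed that for $c\geq3/2$ any substantial change is confined to a narrow window above $u_c^a$. Writing
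\[
  u=-\frac{\beta}{2}+\Delta,
\]
as we do from now on, his main results give conditions under which
\begin{equation} \label{E:close}
  1-\epsilon\leq\frac{f^q(\beta,u)}{f^a(\beta,u)}\leq 1, \qquad
  \left|\frac{C^{q,\pm}(\beta,u)}{C^a(\beta,u)}-1\right|\leq\epsilon .
\end{equation}
They are Theorems \ref{T:smallc}--\ref{T:c32} below, and our purpose is to give a simpler proof of them.

The argument in \cite{Al08} cuts the polymer into blocks, applies the second moment method to a restricted partition function in each block, and joins the good blocks by long excursions. Toninelli \cite{To08} found a shorter proof of the free-energy comparison. It combines Gaussian interpolation, a differential inequality for two coupled replicas, and Doney's local renewal theorem \cite{Do97}. In the cases of Theorems \ref{T:bigc} and \ref{T:c32} it also requires a finite-size estimate and the tail of the intersection of two renewals, and its windows carry an extra logarithm. The method was sharpened in \cite{GT09} for the case of Theorem \ref{T:smallc}. In that same case Lacoin \cite{La10} gave a short proof, by martingale convergence, that the critical points and exponents agree; it does not give \eqref{E:close}. Sharp asymptotics for the shift of the critical point, which we do not pursue, are in \cite{BL18} and \cite{CTT17}.

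We need two more slowly varying functions. For $a>0$, let $\hphi_a$ be such that
\begin{equation} \label{E:hphi}
  m=\frac{x^{1/a}}{\hphi_a(x)} \quad\text{satisfies}\quad \frac{m^a}{\varphi(m)}\sim x
  \quad\text{as } x\to\infty .
\end{equation}
This determines $\hphi_a$ up to asymptotic equivalence, and agrees with the definition by conjugate functions in \cite{Al08}. Also let
\[
  \tphi(x)=\sum_{n\leq x}n^{-1}\varphi(n)^{-2}.
\]
Constants $K_i$ are positive and depend only on $w$, except where indicated.

We start with the annealed system, whose behavior is classical; see \cite[Chapter 2]{Gi07}.

\begin{theorem} \label{T:anneal}
We have $u_c^a(\beta)=-\beta/2$, and as $\beta\Delta\searrow0$,
\[
  \beta f^a(\beta,u)\sim K_1(\beta\Delta)^{1/(c-1)}\hphi_{c-1}\left(\frac{1}{\beta\Delta}\right),
  \qquad C^a(\beta,u)\sim\frac{f^a(\beta,u)}{(c-1)\Delta}.
\]
Thus the annealed specific heat exponent equals $(2c-3)/(c-1)$.
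\end{theorem}

In the first regime there is no window. As in \cite{GT09}, the bound on $\beta$ can be taken independent of $\epsilon$.

\begin{theorem} \label{T:smallc}
Let $1<c<3/2$, or let $c=3/2$ with $\tphi$ bounded. There is a $\beta_0>0$ such that, for each $\epsilon>0$, \eqref{E:close} holds whenever $\beta\leq\beta_0$ and $\beta\Delta>0$ is small enough, depending on $\epsilon$. In particular $u_c^q(\beta)=u_c^a(\beta)$ for $\beta\leq\beta_0$.
\end{theorem}

For $c>3/2$ the window has polynomial width, and the disorder does have an effect inside it.

\begin{theorem} \label{T:bigc}
Let $3/2<c<2$, and put
\[
  \Delta_0(\beta)=\beta^{1/(2c-3)}\hphi_{c-\frac32}\left(\frac1\beta\right)^{1/2}.
\]
For each $\epsilon>0$ there is a $K_2=K_2(\epsilon)$ such that \eqref{E:close} holds whenever $\Delta\geq K_2\Delta_0$ and $\beta,\beta\Delta$ are small enough. Hence $0\leq u_c^q-u_c^a\leq K_2\Delta_0$ for small $\beta$, and $u_c^q/u_c^a\to1$ as $\beta\to0$. Moreover, for all $\beta,\Delta>0$,
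\begin{equation} \label{E:upper}
  \beta f^q(\beta,u)\leq\frac{\Delta^2}{2}, \qquad C^{q,\pm}(\beta,u)\leq\frac{2\Delta}{\beta}.
\end{equation}
Therefore either $u_c^q\neq u_c^a$, or the quenched specific heat exponent, if it exists, differs from the annealed one.
\end{theorem}

In the remaining case the window is narrower than any power of $\beta$.

\begin{theorem} \label{T:c32}
Let $c=3/2$ with $\tphi$ unbounded. For a suitable $K_3$, put
\[
  M_0=\min\left\{n:\tphi(n)\geq\frac{K_3}{\beta^2}\right\}, \qquad
  \Delta_0(\beta)=\frac{\varphi(M_0)}{\beta M_0^{1/2}}.
\]
For each $\epsilon>0$, \eqref{E:close} holds whenever $\Delta\geq\Delta_0$ and $\beta,\beta\Delta$ are small enough. Hence $0\leq u_c^q-u_c^a\leq\Delta_0$ for small $\beta$, and $u_c^q/u_c^a\to1$ as $\beta\to0$.
\end{theorem}

These statements correct two misprints in the arXiv text of \cite{Al08}. At the end of its Theorem 1.3 the annealed exponent has the wrong sign. In its Theorem 1.4 the factor $1/\beta$ is missing from $\Delta_0$, although it is present in the proof. Remark \ref{R:misprint} shows that this factor is immaterial for the usual choices of $\varphi$, and that the theorem is false without it for some others.

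The standard reduction of transient chains to recurrent ones completes the picture.

\begin{theorem} \label{T:transient}
Suppose \eqref{E:tails} holds with $c\geq1$, and $\sigma=P(E_1<\infty)<1$. Let the subscript $R$ refer to the model with excursion law $w/\sigma$. Then for all $\beta>0$ and $u\in\RR$,
\[
  f^q(\beta,u)=f^q_R(\beta,u+\beta^{-1}\log\sigma), \qquad
  C^{q,\pm}(\beta,u)=C^{q,\pm}_R(\beta,u+\beta^{-1}\log\sigma).
\]
\end{theorem}

The idea of the proof of \eqref{E:close} is as follows. After the usual exponential tilt, the partition function becomes a martingale. Revealing $V_n$ lowers its expected logarithm by $O(\beta^2p_n^2)$, where $p_n$ is the current Gibbs probability of a contact at time $n$. Now $p_n^2$ is the first term of $S_n$, a discounted sum of the squares of all future contact probabilities. Advancing time by one step removes this term, while the new disorder puts back at most half of it on average. Since $S_n$ is bounded, the losses telescope. This is Lemma \ref{L:drift}. It holds for every recurrent renewal and every length $N$, so there are no blocks and no finite-size corrections. The other ingredient, Lemma \ref{L:Parseval}, is one application of Parseval's identity.

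Several of the tools are borrowed. The tilt is classical, and is used for this problem in \cite{GT09}. The control of the increments of a log-partition function by an overlap comes from the theory of directed polymers \cite{CH02}, \cite{CSY03}. The closest precedent for $S_n$ is in the work of Carmona and Hu \cite{CH06}, followed by \cite{Yo10} and \cite{Ju22}. There the evolution of a quadratic functional of the polymer measure shows that the overlap must become \emph{large}, outside the $L^2$ region. An energy of the polymer measure also appears in the recent free-energy estimates of \cite{BN26}. What we believe to be new is the use of a discounted functional in the opposite direction, to bound the overlap from above and so obtain the free energy in one step.

\section{Preliminaries on Tilting and Asymptotics} \label{S:prelims}
This section fixes notation and proves Theorem \ref{T:anneal}; all of it is standard. We use four textbook facts from \cite{BGT87}, in which $\ell$ is any slowly varying function.
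\begin{itemize}
\item[(R1)] As $x\to\infty$, $\ell(\lambda x)/\ell(x)\to1$ locally uniformly in $\lambda>0$, and $\log\ell(x)=o(\log x)$ (Theorem 1.2.1, Proposition 1.3.6).
\item[(R2)] If $a>0$ then $\sum_{n\leq x}n^{a-1}\ell(n)\sim x^a\ell(x)/a$. If $a=0$ the sum is slowly varying, and its ratio to $\ell(x)$ tends to $\infty$ (Propositions 1.5.8, 1.5.9a).
\item[(R3)] A regularly varying function of index $a>0$ has an asymptotically unique asymptotic inverse, which is regularly varying of index $1/a$ (Theorem 1.5.12).
\item[(R4)] With $A=\Gamma(2-c)/(c-1)$, we have $1-\sum_n w(n)e^{-bn}\sim Ab^{c-1}\varphi(1/b)$ as $b\searrow0$ (Proposition 1.5.10, Corollary 8.1.7).
\end{itemize}

Put $h=\beta\Delta$, $L_N=\sum_{n=1}^N\delta_n$ and $\xi_n=e^{\beta V_n-\beta^2/2}$. Then $\EE\xi_n=1$ and
\[
  Z_N=\left\langle e^{hL_N}\prod_{n=1}^N\xi_n^{\delta_n}\right\rangle^P .
\]
For fixed $\beta$ we write $F(h)=\beta f^q(\beta,u)$, so that $C^{q,\pm}=F'(h\pm)$.

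For $h>0$, let $b=b(h)>0$ be the number for which
\[
  Q(E_1=n)=e^{h-bn}w(n), \qquad n\geq1,
\]
is a probability distribution. The function $b$ is smooth and increasing, and $b(0+)=0$. Let $Q$ also denote the law of $\{\delta_n\}$ when the excursion lengths are i.i.d. with this distribution, and set
\[
  q_k=Q(\delta_k=1), \qquad W_N=\left\langle\prod_{n=1}^N\xi_n^{\delta_n}\right\rangle^Q,
\]
with $q_0=W_0=1$. Since $Q(E_1>j)\leq e^{h-bj}P(E_1>j)$, the $Q$-probability of any value of $(\delta_1,\dots,\delta_N)$ is at most $e^{h(L_N+1)-bN}$ times its $P$-probability. Therefore
\begin{equation} \label{E:tilt}
  Z_N\geq e^{bN-h}W_N .
\end{equation}
Using this and a decomposition at the last return, we get
\[
  e^{bN-h}\leq\EE Z_N=\sum_{t=0}^N e^{bt}q_t\,P(E_1>N-t)\leq(N+1)e^{bN},
\]
so $\beta f^a=b(h)$ and $C^a=b'(h)$. For $h\leq0$ we have $\EE Z_N\leq1$. Hence $u_c^a=-\beta/2$.

From now on $h$ is so small that $b\leq1$, and
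\[
  M=M(h)=\lfloor 1/b\rfloor
\]
is the annealed correlation length. It is nonincreasing in $h$, and (R4) gives
\begin{equation} \label{E:hM}
  h\sim AM^{1-c}\varphi(M) \quad\text{as } h\to0 .
\end{equation}
Inverting by (R3) and \eqref{E:hphi} yields the formula for $\beta f^a$ in Theorem \ref{T:anneal}. It also shows that, for fixed $\lambda>0$ and $x\to\infty$,
\begin{equation} \label{E:invert}
  h\sim\lambda x^{1-c}\varphi(x) \quad\text{implies}\quad M(h)\sim(A/\lambda)^{1/(c-1)}x .
\end{equation}
The formula for $C^a$ is the case $g=b$ of the next lemma, a form of the monotone density theorem.

\begin{lemma} \label{L:convex}
For each $\eta>0$ there are $t,h_0>0$ with the following property. If $0<h\leq h_0$, and $g\leq b$ is a convex function on $(0,\infty)$ with $g(h)\geq(1-t^2)b(h)$, then
\[
  \left|\frac{hg'(h\pm)}{b(h)}-\frac{1}{c-1}\right|\leq\eta .
\]
\end{lemma}

\begin{proof}
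For $0<t<1$, comparison with chords gives
\[
  \frac{(1-t^2)b(h)-b(h-th)}{t\,b(h)}\leq\frac{hg'(h\pm)}{b(h)}
  \leq\frac{b(h+th)-(1-t^2)b(h)}{t\,b(h)} .
\]
As $h\to0$ we have $b(h\pm th)/b(h)\to(1\pm t)^{1/(c-1)}$. So both outer terms tend to $1/(c-1)$ when $h\to0$ and then $t\to0$.
\end{proof}

\section{Proof of Theorem \ref{T:bigc}} \label{S:bigproof}
The main task is the lower bound on $f^q$, and by \eqref{E:tilt} it is enough to bound $\EE\log W_N$ from below. The two lemmas that do this are valid for all $c$. For $0<s<1$ define
\[
  G=G(s)=\sum_{k\geq0}s^kq_k^2, \qquad \gamma=3\,\EE\left[(\xi_1-1)^2\max(1,\xi_1^{-4})\right].
\]
For $\beta\leq1$ we have $|\log\xi_1|\leq\beta(|V_1|+1)$, and hence $\gamma\leq K_4\beta^2$.

\begin{lemma} \label{L:drift}
If $4\gamma G\leq1$, then $\EE\log W_N\geq-\frac14\big(1+(1-s)N\big)$ for every $N$.
\end{lemma}

\begin{proof}
Let $\mu_n$ be the probability measure with density $W_n^{-1}\prod_{i=1}^n\xi_i^{\delta_i}$ with respect to $Q$. For $n\geq1$ and $k\geq0$ put
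\[
  x_n(k)=\mu_{n-1}(\delta_{n+k}=1), \qquad p_n=x_n(0), \qquad S_n=\sum_{k\geq0}s^kx_n(k)^2 .
\]
These depend only on $V_1,\dots,V_{n-1}$. Because $\xi_n^{\delta_n}=1+(\xi_n-1)\delta_n$, we have
\[
  r_n:=\frac{W_n}{W_{n-1}}=1+(\xi_n-1)p_n .
\]
Write $\EE_n$ for the average over $V_n$ alone. We claim that
\begin{itemize}
\item[(P1)] $\EE_n\log r_n\geq-\gamma p_n^2/2$;
\item[(P2)] $0\leq S_n\leq G$;
\item[(P3)] $s\,\EE_nS_{n+1}\leq S_n-(1-2\gamma G)p_n^2$.
\end{itemize}
Granting these, (P2) and (P3) give
\[
  \tfrac12\EE p_n^2\leq\EE S_n-\EE S_{n+1}+(1-s)G .
\]
Summing over $n\leq N$ and using (P1), we get $\EE\log W_N\geq-\gamma G(1+(1-s)N)$, as required.

To prove (P1), note that $r_n$ lies between $1$ and $\xi_n$. By Taylor's formula,
\[
  r_n^{-2}\leq1-2(r_n-1)+3(r_n-1)^2\max(1,\xi_n^{-4}).
\]
Since $\EE_nr_n=1$, this and Jensen's inequality give
\begin{equation} \label{E:inverse}
  1\leq\EE_nr_n^{-1}\leq\EE_nr_n^{-2}\leq1+\gamma p_n^2 .
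\end{equation}
Hence $-2\,\EE_n\log r_n\leq\log\EE_nr_n^{-2}\leq\gamma p_n^2$.

For (P2), the density of $\mu_{n-1}$ involves only times before $n$. So under $\mu_{n-1}$, at any contact from time $n$ on, the process starts afresh with law $Q$. If $\pi_j$ is the probability that the first such contact is at $n+j$, then $x_n(k)=\sum_{j\leq k}\pi_jq_{k-j}$. By Cauchy--Schwarz, $x_n(k)^2\leq\sum_{j\leq k}\pi_jq_{k-j}^2$, and so $S_n\leq\sum_j\pi_js^jG\leq G$.

For (P3), the same renewal property gives $\mu_{n-1}(\delta_n=\delta_{n+k}=1)=p_nq_k$. Thus for $k\geq1$, with the abbreviations $x=x_n(k)$ and $q=q_k$,
\[
  x_{n+1}(k-1)=\frac{x+(\xi_n-1)p_nq}{r_n}=q+\frac{x-q}{r_n}.
\]
Squaring and using \eqref{E:inverse},
\begin{align*}
  \EE_n\,x_{n+1}(k-1)^2&=x^2+2q(x-q)\,\EE_n(r_n^{-1}-1)+(x-q)^2\,\EE_n(r_n^{-2}-1)\\
  &\leq x^2+\gamma p_n^2\left(2qx+(x-q)^2\right)=x^2+\gamma p_n^2(x^2+q^2).
\end{align*}
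Multiply by $s^k$ and sum over $k\geq1$. The result is
\[
  s\,\EE_nS_{n+1}\leq S_n-p_n^2+\gamma p_n^2(S_n+G),
\]
and (P3) follows from (P2).
\end{proof}

It remains to estimate $G$, which does not involve the disorder. Let
\[
  d(m)=m^{2c-3}\varphi(m)^{-2}, \qquad D(M)=\sum_{m=1}^M\frac{d(m)}{m}.
\]

\begin{lemma} \label{L:Parseval}
For $0<\epsilon\leq1$ we have $G(e^{-2\epsilon b})\leq K_5\left(D(M)+\epsilon^{-2}d(M)\right)$.
\end{lemma}

\begin{proof}
For $|z|<1$, the renewal equation says that $\sum_kq_kz^k$ is the reciprocal of $\sum_nQ(E_1=n)(1-z^n)$. At $z=e^{-\epsilon b+i\theta}$ the latter sum has real part
\[
  R(\theta)=\sum_{n\geq1}e^{h-bn}w(n)\left[1-e^{-\epsilon bn}\cos n\theta\right],
\]
so Parseval's identity gives $G\leq\pi^{-1}\int_0^\pi R(\theta)^{-2}\,d\theta$. All terms of $R$ are positive. For an integer $1\leq m\leq M$, keep only those with $m/2\leq n\leq m$. For these $e^{h-bn}\geq e^{-1}$, so by (R1) their weights $e^{h-bn}w(n)$ add up to at least $K_6mw(m)$.

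If $\pi/(m+1)\leq\theta\leq\pi/m$, then $n\theta\in[\pi/4,\pi]$ and the bracket is at least $1/4$. If $\theta\leq\pi/(M+1)$, take $m=M$; then $bn\geq1/4$ and the bracket is at least $1-e^{-\epsilon/4}\geq\epsilon/5$. Integrating over these intervals, we find
\[
  G\leq\sum_{m=1}^M\frac{1}{m^2}\left(\frac{4}{K_6mw(m)}\right)^2
  +\frac1M\left(\frac{5}{\epsilon K_6Mw(M)}\right)^2 .
\]
Since $m^{-3}w(m)^{-2}=d(m)$, this is the assertion.
\end{proof}

Take $s=e^{-2\epsilon b}$, so that $1-s\leq2\epsilon b$, and let $\kappa=1/(4K_4K_5)$. The two lemmas and \eqref{E:tilt} show that, for $\beta,\epsilon\in(0,1]$,
\begin{equation} \label{E:criterion}
  \beta^2\left(D(M)+\epsilon^{-2}d(M)\right)\leq\kappa
  \quad\text{implies}\quad F(h)\geq(1-\epsilon)b(h).
\end{equation}
The contact fractions need no separate estimate. By Lemma \ref{L:convex}, applied to $g=F$ and to $g=b$, the second part of \eqref{E:close} follows for small $h$ from the first part with a smaller $\epsilon$, uniformly in $\beta$. So in each of Theorems \ref{T:smallc}--\ref{T:c32}, \eqref{E:close} will be proved once we have checked the hypothesis of \eqref{E:criterion} for arbitrary $\epsilon$.

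Now let $c>3/2$. By (R2), $D(M)\sim d(M)/(2c-3)$, so it suffices that
\begin{equation} \label{E:enough}
  \beta^2D(M)\leq K_7\epsilon^2 .
\end{equation}
Put $x=\Delta_0^{-2}$. By \eqref{E:hphi} with $a=c-3/2$, we have $\beta\sim x^{3/2-c}\varphi(x)$ as $\beta\to0$. This means that $\beta^2d(x)\to1$ and $\beta\Delta_0\sim x^{1-c}\varphi(x)$. At $\Delta=K_2\Delta_0$, \eqref{E:invert} therefore gives
\[
  \beta^2D(M)\to\frac{(A/K_2)^{(2c-3)/(c-1)}}{2c-3},
\]
which is less than $K_7\epsilon^2$ if $K_2$ is large. Increasing $\Delta$ cannot increase $D(M)$. Thus for small $\beta$, \eqref{E:enough} holds throughout the stated range, and \eqref{E:close} is proved. In particular $f^q>0$ at $\Delta=K_2\Delta_0$ (we may assume $\epsilon<1$). Since $\Delta_0=o(\beta)$, the statements about $u_c^q$ follow.

Finally we prove \eqref{E:upper}, by Morita's device \cite{Mo64} of adding a centered function of the disorder to the energy before annealing; compare \cite{Al08} and \cite[Theorem 2.6]{To08}. For both $\delta=0$ and $\delta=1$ we have $\EE\exp(\beta(u+V_1)\delta-\Delta V_1)=e^{\Delta^2/2}$. By Jensen's inequality,
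\[
  \EE\log Z_N=\EE\log\left(Z_Ne^{-\Delta(V_1+\dots+V_N)}\right)\leq\frac{N\Delta^2}{2}.
\]
As $F$ is convex and nonnegative, it follows that $F'(h\pm)\leq F(2h)/h\leq2\Delta/\beta$. If $u_c^q=u_c^a$, then \eqref{E:upper} forces the quenched specific heat exponent to be at most 0, whereas the annealed one is positive. This completes the proof of Theorem \ref{T:bigc}.

\section{Proof of Theorems \ref{T:smallc}, \ref{T:c32} and \ref{T:transient}} \label{S:moreproof}

\begin{proof}[Proof of Theorem \ref{T:smallc}]
Here $D(\infty)<\infty$. By (R1), $d(M)$ is of the same order as $D(2M)-D(M)$, so $d(M)\to0$ as $h\to0$. Choose $\beta_0\leq1$ with $\beta_0^2D(\infty)\leq\kappa/2$. Then \eqref{E:criterion} applies for all $\beta\leq\beta_0$ as soon as $d(M)\leq\kappa\epsilon^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:c32}]
Here $D=\tphi$. By (R2), this function is slowly varying, and $\epsilon^{-2}d(M)\leq D(M)$ for small $h$. So it suffices that $\beta^2\tphi(M)\leq\kappa/2$, and by monotonicity we need only check this at $\Delta=\Delta_0$. There \eqref{E:invert} gives $M\sim A^2M_0$, so
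\[
  \beta^2\tphi(M)\sim\beta^2\tphi(M_0)\to K_3,
\]
and we may take $K_3=\kappa/3$. By (R1), $M_0$ grows faster than any power of $1/\beta$. Hence $\Delta_0=o(\beta^r)$ for every $r$, and the statements about $u_c^q$ follow.
\end{proof}

\begin{remark} \label{R:misprint}
Suppose the factor $1/\beta$ is dropped, so that $\Delta=K\varphi(M_0)M_0^{-1/2}$ for some constant $K$. Then \eqref{E:hM} and Potter's bounds \cite[Theorem 1.5.6]{BGT87} give
\[
  \log(M/M_0)\sim2\log(1/\beta)\sim\log\tphi(M_0).
\]
If $\varphi(n)$ is asymptotic to a multiple of $(\log n)^a$, as for simple random walk in one or three dimensions ($a=0$), we still have $\tphi(M)\sim\tphi(M_0)$. The proof above then applies unchanged.

Now take $\varphi(n)$ proportional to $\exp(-\frac12(\log n)^{2/3})$, and put $y=\log M_0$. Then $\log(M/M_0)\sim y^{2/3}$ and $\tphi(M_0)\leq(1+y)\varphi(M_0)^{-2}$. Whatever the values of $K$ and $K_3$,
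\[
  \frac{\beta^2}{\varphi(M)^2}\geq\frac{K_3}{1+y}\exp\left(\left(\tfrac23+o(1)\right)y^{1/3}\right)\to\infty .
\]
The proof of \eqref{E:upper} did not use the value of $c$, so
\[
  \frac{f^q}{f^a}\leq\frac{\Delta^2}{2b}\sim\frac{A^2\varphi(M)^2}{2\beta^2}\to0 .
\]
Thus for this $\varphi$ the factor $1/\beta$ cannot be omitted.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:transient}]
Consider a value of $(\delta_0,\dots,\delta_N)$ whose last contact is at time $t$. The ratio of its probabilities under $P$ and $P_R$ is
\[
  \sigma^{L_N}\,\frac{P(E_1>N-t)}{P_R(E_1>N-t)} .
\]
The fraction lies between $1-\sigma$ and $1/P_R(E_1>N)=e^{o(N)}$, so it does not affect the free energy. The factor $\sigma^{L_N}$ shifts $u$ by $\beta^{-1}\log\sigma$. Taking one-sided derivatives in $u$ gives the identity for the contact fractions.
\end{proof}

\section{Other Exponents and Other Disorder} \label{S:other}
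We close by noting how far the criterion \eqref{E:criterion} extends. Its proof never used the restriction $1<c<2$. For $c=1$ we have $D(\infty)<\infty$, so the free-energy comparison and the equality of critical points in Theorem \ref{T:smallc} remain true with the same proof. (The critical points are in fact equal for every $\beta$ in that case \cite{AZ10}.) We make no claim about contact fractions when $c=1$, since Lemma \ref{L:convex} needs $b$ to be regularly varying. For $c\geq2$ the criterion is still valid, but (R4) fails, and with it our computation of the window.

The proof of \eqref{E:close} used only that the $\xi_n$ are i.i.d. and positive with mean 1, and that $\gamma=O(\beta^2)$. If $V_1$ is any centered variable with $\EE e^{t|V_1|}<\infty$ for some $t>0$, these properties hold for small $\beta$ with $\xi_n=e^{\beta V_n}/\EE e^{\beta V_1}$. So the assertions about \eqref{E:close} in Theorems \ref{T:smallc}--\ref{T:c32} hold for such disorder, with $u=-\beta^{-1}\log\EE e^{\beta V_1}+\Delta$ and with constants that depend also on the law of $V_1$.

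\end{document}
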